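\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Moduli of pre-$\D$-modules by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
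\maketitle

\centerline{Mathematics Subject Classification: 14D20, 14F10, 14L24}

\begin{abstract}
We give a short proof of Nitsure's theorem that semistable pre-$\D$-modules
with normal crossing singularities have a quasiprojective coarse moduli
scheme, whose points are the S-equivalence classes. Finitely many Taylor
coefficients of global sections turn such an object into a representation of
a quiver, from which both the object and its S-submodules can be recovered.
This reduces the theorem to a linear action on a vector space. The proof uses
neither Simpson's moduli of $\Lambda$-modules nor the boundedness theorem for
semistable sheaves.
\end{abstract}

\tableofcontents

\section{Introduction}

Moduli of $\D$-modules on a nonsingular complex projective variety $X$ were
constructed in stages. Simpson [S] treated integrable connections, as part of
his theory of semistable modules over a sheaf $\Lambda$ of differential
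operators. Nitsure [N1] allowed logarithmic poles along a normal crossing
divisor $Y$. Nitsure and Sabbah [N-S] introduced pre-$\D$-modules, which are
$\OO$-coherent models of regular holonomic $\D$-modules, and constructed their
moduli for smooth $Y$. The main theorem of [N2] covers every normal crossing
divisor. It gives a quasiprojective coarse moduli scheme for S-equivalence
classes of semistable pre-$\D$-modules, with an open subscheme which
classifies the stable ones. A more general notion of semistability was
studied later in [N3].

The proof in [N2] starts from Simpson's construction on each stratum, together
with its description of limits of one-parameter subgroups, and adds the maps
between strata by an affine morphism. It therefore rests on the boundedness
theorem for semistable sheaves, on the Le Potier--Simpson estimate, and on the
Hilbert--Mumford analysis of Quot schemes, including their boundary points.
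There is now also a stack-theoretic approach to $\Lambda$-modules [H-F-J], but
it needs boundedness as an input and does not by itself give
quasiprojectivity.

This paper proves the full theorem of [N2], stated as Theorem \ref{main}
below, without these tools. The reason this is possible is that the bundles
making up a pre-$\D$-module, unlike general $\Lambda$-modules, can be
differentiated in every direction at a general point $x$. For such a bundle
$E$, evaluating derivatives at $x$ gives linear maps
\[
H^0(E(n))\longrightarrow E|_x .
\]
The images of a subspace $V'\subset H^0(E(n))$ span the fibre of the submodule
generated by $V'$, and so they compute its rank. Applied to $E$, this
observation turns semistability into linear algebra. Applied to a diagonal in
$E\oplus E'$, it shows that the maps determine $E$. We obtain an injective
morphism from a parameter scheme to a space of quiver representations, and
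Zariski's main theorem transfers the quotient. We do not need to show that
this morphism is an immersion, or to examine any point outside its image.

Section 2 recalls the definitions and lists the standard results which we
assume.

Section 3 treats one stratum at a time. Boundedness is proved by a Wronskian
argument, in the spirit of Shidlovskii's lemma [Sh] and of [S, \S3], combined
with the descent idea of Grauert and M\"ulich [G-M]. The comparison of $h^0$
with Hilbert polynomials follows the case division of Simpson and Le Potier
(see [H-L, \S4.4]), with an elementary count in place of their estimate.

Section 4 constructs the moduli scheme. The closest earlier method is that of
\'Alvarez-C\'onsul and King [A-K], who embed semistable sheaves in Kronecker
modules by means of two twists $H^0(E(n))$ and $H^0(E(m))$. From them we take
the plan of using a functor to quiver representations which respects
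Jordan--H\"older filtrations. Evaluation of sections at points goes back to
Mumford and Seshadri [Se]. Giving extra fibres a small weight is modelled on
Simpson's framed moduli [S, \S4], and the equivariant use of Zariski's main
theorem follows Luna [L]. Our contribution is the use of Taylor coefficients
in place of the second twist, and the short proof which results.

\section{Preliminaries on pre-$\D$-modules}

Sections 2.1 and 2.2 give the definitions of [N2] in a compact notation, and
section 2.3 states the results to be quoted. Parameter schemes are of finite
type over $\C$, and points are closed points. The fibre of a sheaf $E$ at $z$
is written $E|_z$. A subbundle is a subsheaf with locally free quotient.

\subsection{Basic definitions}

Let $X$ be a nonsingular projective variety of dimension $d$, and $Y$ a normal
crossing divisor, whose components may be singular. Let $X_i$ be the scheme of
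pairs $(x,A)$, where $x\in X$ and $A$ is a set of $d-i$ local branches of $Y$
at $x$. Thus $X_d=X$, and $X_i$ normalizes the closed stratum of dimension
$i$. Let $Y_i^*$ be the finite \'etale cover of $X_i$ formed by the triples
$(x,A,k)$ with $k\in A$. Put $\wX=\coprod X_i$ and $\wY=\coprod Y_i^*$. These
are nonsingular and projective, and there are two maps
\[
\alpha,\beta:\wY\to\wX,\qquad
\alpha(x,A,k)=(x,A),\qquad \beta(x,A,k)=(x,A-k).
\]

Let $\A$ denote the pullback of $T_X[\log Y]$ to $\wX$ or to $\wY$.
Logarithmic vector fields are tangent to all intersections of branches, so
$\A$ acts on functions by derivations and inherits a bracket. A {\bf module}
will mean a coherent sheaf $E$ with a $\C$-linear map
$\nabla:E\to\A^\vee\otimes E$ which satisfies the Leibniz rule and has zero
curvature. We write $\xi e$ for $\nabla_\xi e$. These are the $\OO$-coherent
modules over the algebras $\D_i$ and $\D_i^*$ of [N2].

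Modules pull back under $\alpha$ and $\beta$. The saturation of a submodule
$F$ is again a submodule, since $fe\in F$ implies $f^2\xi e\in F$. On $\wY$
there is the Euler section $\theta$ of $\A$, given near $(x,A,k)$ by
$x_k\,\partial/\partial x_k$, where $x_k$ is the coordinate defining the
branch $k$. It acts $\OO$-linearly on modules.

\begin{definition}\label{predef}
A {\bf pre-$\D$-module} $\EE=(E,t,s)$ is a locally free module $E$ on $\wX$
with module homomorphisms $t:\beta^*E\to\alpha^*E$ and
$s:\alpha^*E\to\beta^*E$ such that $st=\theta$, $ts=\theta$, and
\[
t^k_A\,t^\ell_{A-k}=t^\ell_A\,t^k_{A-\ell},\qquad
s^k_{A-\ell}\,s^\ell_A=s^\ell_{A-k}\,s^k_A,\qquad
t^k_{A-\ell}\,s^\ell_{A-k}=s^\ell_A\,t^k_A .
\]
Here $t^k_A$ and $s^k_A$ denote $t$ and $s$ at $(x,A,k)$. The last three
equations are equalities of bundle maps on the projective scheme of quadruples
$(x,A,k,\ell)$ with $k\ne\ell$ in $A$. A {\bf family} over $T$ consists of the
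same data over $\wX\times T$, with $\nabla$ linear over $\OO_T$.
\end{definition}

\subsection{Semistability and S-equivalence}

Let $Z_a$ be the connected components of $\wX$, and put $E_a=E|Z_a$. Fix an
ample line bundle $\OO(1)$ on each $Z_a$. Passing to a power only rescales the
variable in Hilbert polynomials, so we take $\OO(1)$ very ample. Hilbert
polynomials $P_F$ are ordered by their values at large integers.

A module $E$ of rank $r>0$ on $Z_a$, with $p=P_E/r$, is {\bf semistable} if
$P_F\le(\rk F)\,p$ for all submodules $F$. It suffices to test saturated $F$.
The submodules giving equality are then called {\bf S-submodules}, and they
are saturated. We call $E$ {\bf admissible} if it is semistable and all its
S-submodules, including $0$, are subbundles. (In [N2] this is called
semistable and strongly locally free.) The zero module is also admissible.

\begin{remark}\label{abelian}
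Semistable modules with a given $p$, together with $0$, form an abelian
category of finite length, whose subobjects are the S-submodules. Indeed, the
image of a homomorphism is both a quotient and a submodule, so its Hilbert
polynomial is a multiple of $p$. A module is admissible exactly when its
Jordan--H\"older factors in this category are locally free. Hence
admissibility passes to subobjects, quotients and direct sums.
\end{remark}

\begin{definition}
A pre-$\D$-module $\EE$ is {\bf semistable} if every $E_a$ is admissible. An
{\bf S-submodule} $\FF$ of $\EE$ is then a collection of S-submodules
$F_a\subset E_a$ preserved by $s$ and $t$. We call $\EE$ {\bf stable} if
$\EE\neq0$ and its only S-submodules are $0$ and $\EE$. An {\bf S-filtration}
is a finite chain of S-submodules from $0$ to $\EE$. The relations
$\EE\sim\gr\EE$, for all S-filtrations, generate {\bf S-equivalence} of
isomorphism classes.
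\end{definition}

By Remark \ref{abelian}, $\gr\EE$ is semistable, with the same Hilbert
polynomials as $\EE$. For a strictly increasing S-filtration of maximal length
it is {\bf polystable}, that is, a direct sum of stable S-submodules.

\subsection{Standard results}

We use Quot schemes, cohomology and base change, and the basic properties of
good quotients [Ne, Ch.~3]. A good quotient is surjective and categorical,
remains good over open subsets of the target, and sends disjoint closed
invariant sets to disjoint closed sets.

A set of sheaves is {\bf bounded} if its members all occur in one family. They
then have finitely many Hilbert polynomials, and for all large $n$ their
twists by $\OO(n)$ are all globally generated without higher cohomology. We
need five further facts. In the first three, $Z$ is a nonsingular projective
variety of dimension $e$ with a very ample $\OO(1)$.

\begin{enumerate}
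\item[(A)] [EGA, III 7.7.6] For a vector bundle $B$ on $Z\times T$, the
functor $T'\mapsto H^0(Z\times T',B_{T'})$ is represented by a scheme which is
affine and of finite type over $T$. In particular, the vanishing of a given
section defines a closed subscheme of $T$.

\item[(B)] (Kleiman's criterion, [H-L, 1.7.8].) A set of vector bundles on $Z$
with one Hilbert polynomial is bounded if the numbers $h^0(E|Z^j)$ are
uniformly bounded. Here $Z=Z^e\supset\dots\supset Z^0$ is a flag of successive
transversal hyperplane sections, which may depend on $E$.

\item[(C)] (Grothendieck's lemma, [Gr, \S\S1--2], [H-L, 1.7.9].) As $E$ runs
through a bounded set of vector bundles on $Z$, the saturated subsheaves of
$E$ of degree at least a given number form a bounded set.

\item[(D)] (Zariski's main theorem, [EGA, IV 8.12.6].) A separated
quasi-finite morphism is an open immersion followed by a finite morphism.

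\item[(E)] (King, [K, \S\S2--4].) Let $R$ be the vector space of
representations of a finite quiver with a given dimension vector, and $G$ the
group of changes of bases. Let $\Theta$ be an integral linear form on
dimension vectors which vanishes on the given one. A representation with
$\Theta=0$ is called semistable if $\Theta\ge0$ on all subrepresentations. It
is called stable if it is nonzero and $\Theta>0$ on the proper nonzero ones.
Then the loci $R^s\subset R^{ss}\subset R$ are open, and $R^{ss}$ has a
quasiprojective good quotient by $G$. Direct sums of stable representations
have closed orbits in $R^{ss}$.
\end{enumerate}

\section{Modules on one stratum}

In this section we introduce Taylor coefficients, prove boundedness, and
express semistability by linear algebra. Let $Z$ be one of the $Z_a$, of
dimension $e$ and degree $g$. Fix the Hilbert polynomial $P$ of a bundle of
rank $r>0$, and put $p=P/r$.

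\subsection{Taylor coefficients}

Call a point $x$ of $\wX$ or $\wY$ {\bf ordinary} if $\A$ surjects onto the
tangent space at $x$. This holds whenever the set $A$ contains all the
branches through the underlying point of $X$, so ordinary points are dense.
The next lemma is classical.

\begin{lemma}\label{free}
Let $x$ be an ordinary point of a connected component of $\wX$ or $\wY$. On
this component, every module is free at $x$, and every submodule is a
subbundle at $x$. A homomorphism of locally free modules which is zero on the
fibres at $x$ is zero.
\end{lemma}

\begin{proof}
Lift a basis of the fibre to generators $e_j$ of the stalk. Suppose there is a
nontrivial relation $\sum f_je_j=0$, and choose one for which
$\mu=\min_j\operatorname{ord}_xf_j$ is least. Then $\mu\ge1$, and there is a
local section $\xi$ of $\A$ such that some $\xi f_j$ has order $\mu-1$.
Applying $\xi$ gives a relation whose coefficients are congruent to the
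$\xi f_j$ modulo $\mathfrak m_x^\mu$, a contradiction. This proves the first
assertion, and the second follows by applying it to the quotient. In the last
assertion, the image is a subbundle at $x$ with zero fibre. It is thus torsion
free of rank zero.
\end{proof}

Fix an ordinary point $x\in Z$. Near $x$, choose a basis $\xi_1,\dots,\xi_d$
of $\A$ and a trivialization of $\OO(1)$. For each word $w$ in the $\xi_j$,
including the empty word, define the {\bf Taylor coefficient}
\[
c_w:H^0(E(n))\to E|_x,\qquad \sigma\mapsto (w\sigma)(x).
\]
For a subspace $V'\subset H^0(E(n))$, let $\langle V'\rangle$ be the smallest
submodule $F\subset E$ with $V'\subset H^0(F(n))$. Near $x$ it is generated
over $\OO$ by the $w\sigma$ with $\sigma\in V'$. So Lemma \ref{free} gives
\begin{equation}\label{key}
\langle V'\rangle|_x=\sum_w c_w(V'),\qquad
\rk\langle V'\rangle=\dim\sum_w c_w(V').
\end{equation}

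\subsection{Boundedness}

\begin{proposition}\label{bounded}
The locally free semistable modules on $Z$ with Hilbert polynomial $P$ form a
bounded set of sheaves.
\end{proposition}

\begin{proof}
We may assume $e\ge1$. Let $z_0,\dots,z_\nu$ be a basis of $H^0(\OO(1))$, and
$H$ the divisor $z_0=0$. Let $U$ be the affine space of matrices $(h_{ij})$,
where $1\le i<e$ and $0\le j\le\nu$. Define $I\subset Z\times U$ by the
equations $\sum_jh_{ij}z_j=0$. Then $I$ is a vector bundle over $Z$, and the
generic fibre $C$ of $I\to U$ is a nonsingular projective curve over $\C(U)$.
Over the affine variety $Z-H$, the $h_{ij}$ with $j\ge1$ are fibre coordinates
on $I$. So $I$ and $C$ have function field $K'=K(h_{ij}:j\ge1)$, where
$K=\C(Z)$.

We claim that $H^0(C,E(-k))=0$ for some $k\ge1$ independent of $E$. Choose
finitely many generators of $\A$ over $Z-H$, and let them act on
$E\otimes K'$ so as to commute with the fibre coordinates. Add to them the
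operators $\partial/\partial h_{ij}$, $j\ge1$. These operators are regular
over $Z-H$. By the Leibniz rule there is $c\ge0$ such that, on $I$, they map
$E(mH)$ into $E((m+c)H)$ for all $m$. The number $c$ depends only on the poles
of the chosen generators and of the derivations of $K'$ involved, and not on
$E$.

Let $0\ne\sigma\in H^0(C,E(-kH))$. The $K'$-spans of its derivatives of order
at most $0,1,2,\dots$ increase strictly until they become stable under all the
operators. So the derivatives of order less than $r$ span a stable subspace
$M$. Take the reduced echelon basis of $M$ relative to a basis of
$E\otimes K$. Applying $\partial/\partial h_{ij}$ to one of its vectors gives
a vector of $M$ whose pivot entries vanish, which is therefore zero. Hence $M$
is defined over $K$. Thus $M=F\otimes K'$ for a saturated subsheaf
$F\subset E$, and $F$ is a submodule because $M$ is stable under the
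generators of $\A$.

Now $F$ is a subbundle outside a subset of codimension at least $2$, whose
inverse image in $I$ misses $C$. The wedge product of a basis of $M$ made of
derivatives of order less than $r$ is a nonzero section of
$\det\bigl(F(rc-k)\bigr)$ on $C$. With semistability this gives
\[
(k-rc)\,g\ \le\ \deg F/\rk F\ \le\ \deg E/r .
\]
The right side is determined by $P$, so the claim holds for any larger $k$.

Take a general flag as in (B), and put $b_j(m)=h^0(E(m)|Z^j)$. By the claim
and semicontinuity, $b_1(m)=0$ for $m\le-k$. For $j\ge1$ we have
$b_j(m)\le b_j(m-1)+b_{j-1}(m)$, and $b_j(m)=0$ for $m\ll0$. By induction,
$b_j(m)=0$ for all $j\ge1$ and $m\le-k$. As $b_0=rg$, a second induction gives
$b_j(m)\le rgk^j$ for $m\le0$. Now apply (B).
\end{proof}

\begin{lemma}\label{sign}
Let $\B$ be a bounded set of vector bundles with Hilbert polynomial $P$. For
all sufficiently large $n$, the following holds for every saturated subsheaf
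$F$ of every $E\in\B$, where $\rho=\rk F$. The number $h^0(F(n))-\rho\,p(n)$
is negative, zero or positive according as the polynomial $P_F-\rho\,p$ is. If
it is zero, then $F(n)$ is globally generated without higher cohomology.
\end{lemma}

\begin{proof}
The assertions hold for any bounded set of subsheaves $F$. So we may assume
$e\ge1$ and $\rho\geq1$. Let $\phi:Z\to\PP^e$ be a finite linear projection.
The duals of the bundles $\phi_*E$ form a bounded set, so for some fixed
$c\ge0$ each $\phi_*E$ embeds in a direct sum of copies of $\OO(c)$. Intersect
$\phi_*F$ with the partial sums. The nonzero graded pieces are $g\rho$
subsheaves of $\OO(c)$. Their double duals $\OO(k_j)$ satisfy $k_j\le c$ and
$\sum k_j=\deg\phi_*F$.

If some $k_j\le-b$, where $b\ge0$, then for $n\ge b$ we have
\[
h^0(F(n))\ \le\ q_{\rho,b}(n):=(g\rho-1)\binom{n+c+e}{e}+\binom{n-b+e}{e}.
\]
The polynomials $q_{\rho,b}$ and $\rho\,p$ have the same leading term, and the
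next coefficient of $q_{\rho,b}$ tends to $-\infty$ as $b$ grows. Fix $b$ with
$q_{\rho,b}<\rho\,p$ for $1\le\rho\le r$. For these $F$ we get
$P_F<\rho\,p$, and also $h^0(F(n))<\rho\,p(n)$ once $n$ exceeds a bound
independent of $F$.

For the other $F$ we have $\deg\phi_*F\ge-grb$. As $F$ and $\phi_*F$ have the
same Hilbert polynomial, $\deg F$ is bounded below. So these $F$ form a
bounded set by (C).
\end{proof}

\subsection{Semistability by linear algebra}

Let $E$ be a module whose underlying bundle is in $\B$, and let $n$ be as in
Lemma \ref{sign}. Call a pair of subspaces $V'\subset H^0(E(n))$ and
$W'\subset E|_x$ {\bf invariant} if $c_w(V')\subset W'$ for all $w$. Define
the integer
\[
\delta(V',W')=P(n)\dim W'-r\dim V'.
\]

\begin{proposition}\label{criterion}
The module $E$ is semistable if and only if $\delta\ge0$ on all invariant
pairs. In that case the invariant pairs with $\delta=0$ are exactly the pairs
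$\bigl(H^0(F(n)),F|_x\bigr)$ with $F$ an S-submodule.
\end{proposition}

\begin{proof}
A saturated submodule $F$ gives the invariant pair $(H^0(F(n)),F|_x)$. By
Lemmas \ref{free} and \ref{sign}, its $\delta$ has the sign of
$(\rk F)\,p-P_F$. Conversely, let $(V',W')$ be invariant, and let $F$ be the
saturation of $\langle V'\rangle$, which agrees with $\langle V'\rangle$ near
$x$. Then $V'\subset H^0(F(n))$, and $F|_x\subset W'$ by \eqref{key}. So
$\delta(V',W')\ge\delta(H^0(F(n)),F|_x)$, with equality only if the two pairs
coincide. Both assertions follow.
\end{proof}

\begin{corollary}\label{open}
In a family of locally free modules with Hilbert polynomial $P$, parametrized
by $T$, the admissible members form an open subset of $T$.
\end{corollary}

\begin{proof}
Let $\B$ consist of the members of the family, and choose $n$ accordingly. The
$c_w$ are maps of vector bundles on $T$. So the invariant pairs form a closed
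subset $J$ of a fibre product of Grassmann bundles over $T$.

Suppose a pair comes from an S-submodule $F$ of a semistable member $E$. Then
$V'$ generates $F(n)$. Thus $F$ fails to be a subbundle at $z$ exactly when
the map $V'\to E(n)|_z$ has rank less than $\rk F=\dim W'$. Hence the
inadmissible locus is the image of the subset of $J\times Z$ where either
$\delta<0$, or $\delta=0$ and this map has rank less than $\dim W'$. That
subset is closed, and $J\times Z$ is proper over $T$.
\end{proof}

\section{Moduli for semistable pre-$\D$-modules}

In this section we construct a parameter scheme, map it to a space of quiver
representations, and take the quotient. The result is Theorem \ref{main}.

Fix polynomials $P_a$. We may assume that $P_a$ is the Hilbert polynomial of a
bundle, of rank $r_a$ say, since otherwise the moduli problem is empty. If
$r_a=0$, all the vector spaces attached below to $Z_a$ are zero. Using
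Proposition \ref{bounded}, fix $n$ such that Lemma \ref{sign} holds on each
$Z_a$ for the admissible modules with polynomial $P_a$.

\subsection{The parameter scheme}

Choose an ordinary point $x_a$ on each $Z_a$, and an ordinary point $y$ on
each component of $\wY$. Let $\Sigma\subset\wX$ be the finite set of all the
points $x_a$, $\alpha(y)$ and $\beta(y)$, and put $\Sigma_a=\Sigma\cap Z_a$.
Trivialize $\OO(1)$ near each point of $\Sigma$.

A {\bf frame} of a semistable $\EE$ is a choice of bases of the spaces
$V_a=H^0(E_a(n))$ and $W_z=E|_z$, for $z\in\Sigma$. In a family these spaces
form vector bundles on the base, and a frame is a trivialization of them. Let
$G$ be the product of general linear groups which acts by change of frame.

\begin{lemma}\label{param}
Framed families of semistable pre-$\D$-modules with polynomials $P_a$ are
represented by a separated scheme $Q$ of finite type.
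\end{lemma}

\begin{proof}
In the Quot scheme of quotients $\OO(-n)^{P_a(n)}\to E_a$ with polynomial
$P_a$, take the open set where $E_a$ is locally free, $E_a(n)$ has no higher
cohomology, and $\C^{P_a(n)}\to H^0(E_a(n))$ is bijective. Form the product
over $a$.

Let $J(E)=E\oplus(\A^\vee\otimes E)$, with the $\OO$-module structure
$f(e,\omega)=(fe,f\omega+df\otimes e)$. A map $\nabla$ satisfying the Leibniz
rule is an $\OO$-linear splitting of $J(E)\to E$. So $\nabla$, $s$ and $t$ are
sections of vector bundles. The splitting condition, the vanishing of the
curvature, the compatibility of $s,t$ with $\nabla$, and the equations of
Definition \ref{predef} each say that a section of a vector bundle is zero. By
(A), these data are represented by a scheme which is affine and of finite type
over the product. Pass to the open set given by Corollary \ref{open}, and then
to the bundle of bases of the $W_z$.
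\end{proof}

\begin{remark}\label{corep}
The $G$-orbits in $Q$ are the isomorphism classes. Every family has frames
Zariski locally, and two frames differ by a map to $G$. So natural
transformations from the functor of isomorphism classes of families to a
scheme $M$ are the same as invariant morphisms $Q\to M$. A good quotient of
$Q$ is therefore a coarse moduli scheme. The same applies to any invariant
open subset of $Q$ and the objects which it parametrizes.
\end{remark}

\subsection{From pre-$\D$-modules to quivers}

Fix an integer $k\ge0$. To $\EE$ we attach the quiver representation
$\Phi(\EE)$ which has the spaces $V_a$ and $W_z$ at its vertices, and the
following arrows:
\begin{enumerate}
\item[(i)] the Taylor coefficients $c_w:V_a\to W_{x_a}$, for words of length
at most $k$;
\item[(ii)] the evaluation maps $V_a\to W_z$, for $z\in\Sigma_a$;
\item[(iii)] the maps $t|_y:W_{\beta(y)}\to W_{\alpha(y)}$ and
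$s|_y:W_{\alpha(y)}\to W_{\beta(y)}$, for the chosen points $y$.
\end{enumerate}
The functor $\Phi$ is additive. Writing the arrows as matrices gives an
equivariant morphism $f:Q\to R$, where $R$ is the space of representations.

Choose an integer $N>\sum_a r_a|\Sigma_a|$. For a representation with spaces
$V'_a$ and $W'_z$, put
\[
\Theta=N\sum_a\delta_a(V'_a,W'_{x_a})
+\sum_a\sum_{z\in\Sigma_a}\bigl(\dim W'_z-\dim W'_{x_a}\bigr),
\]
where $\delta_a$ is the form of section 3.3 for $Z_a$. It vanishes on the
dimension vector of $R$.

\begin{proposition}\label{functor}
For $k$ sufficiently large, the following hold.

{\rm(1)} The morphism $f$ is injective on points.

{\rm(2)} For $\EE$ in $Q$, the representation $\Phi(\EE)$ is semistable. The
map $\FF\mapsto\Phi(\FF)$ is an isomorphism from the ordered set of
S-submodules of $\EE$ to that of subrepresentations with $\Theta=0$.
\end{proposition}

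\begin{proof}
(1) First suppose that two framed objects $\EE$ and $\EE'$ give the same
matrices for every $k$. Identify their spaces $V_a$ and $W_z$ by the frames.
Let $\Delta_a\subset E_a\oplus E'_a$ be the submodule generated by the
diagonal copy of $V_a$. By \eqref{key}, its fibre at $x_a$ lies in the
diagonal, so $\rk\Delta_a\le r_a$. It is torsion free, and it surjects onto
both summands because $V_a$ generates $E_a(n)$ and $E'_a(n)$. So the
$\Delta_a$ form the graph of a module isomorphism $\varphi:E\to E'$ which is
the identity on each $V_a$.

As the maps (ii) are surjective, $\varphi$ is also the identity on each $W_z$.
By (iii), the module homomorphism
$\alpha^*\varphi\circ t-t'\circ\beta^*\varphi$ vanishes at each chosen point
$y$. It is therefore zero, by Lemma \ref{free}. The same holds for $s$. So
$\EE$ and $\EE'$ are the same point of $Q$.

Thus the closed subsets $\{(q,q'):f(q)=f(q')\}$ of $Q\times Q$, which decrease
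with $k$, intersect in the diagonal. As $Q\times Q$ is noetherian, they equal
the diagonal for large $k$.

(2) On $Q$, the $c_w$ are matrices of functions. As $Q$ is noetherian, for
large $k$ those of length at most $k$ generate the same $\OO_Q$-module as all
of them. Then for any subrepresentation $(V'_a,W'_z)$ of $\Phi(\EE)$, the
pairs $(V'_a,W'_{x_a})$ are invariant. By Proposition \ref{criterion}, all the
$\delta_a$ are nonnegative. If one is positive, then
$\Theta\ge N-\sum r_a|\Sigma_a|>0$.

Otherwise $(V'_a,W'_{x_a})=(H^0(F_a(n)),F_a|_{x_a})$ for S-submodules
$F_a\subset E_a$. These are subbundles, since $E_a$ is admissible, and $V'_a$
generates $F_a(n)$. So for $z\in\Sigma_a$ the space $W'_z$ contains $F_a|_z$,
whose dimension is $\dim W'_{x_a}$. Hence $\Theta\ge0$, with equality exactly
when $W'_z=F|_z$ for all $z\in\Sigma$.

In the case of equality, the module homomorphisms
$\beta^*F\to\alpha^*(E/F)$ and $\alpha^*F\to\beta^*(E/F)$ induced by $t$ and
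$s$ vanish at the points $y$. By Lemma \ref{free} they are zero. So the $F_a$
form an S-submodule $\FF$, and our subrepresentation is $\Phi(\FF)$.
Conversely, $\Theta(\Phi(\FF))=0$ for every S-submodule $\FF$. Finally, global
generation of the $F_a(n)$ shows that $\Phi(\FF)\subset\Phi(\FF')$ if and only
if $\FF\subset\FF'$.
\end{proof}

Fix such a $k$. By (2), $\EE$ is stable if and only if $\Phi(\EE)$ is. If
$\EE$ is polystable, then (2) and additivity show that $\Phi(\EE)$ is a direct
sum of stable representations. By (E), its orbit is then closed in $R^{ss}$.

\subsection{The quotient and its points}

\begin{lemma}\label{quot}
Let $G$ and $R^{ss}\subset R$ be as in {\rm(E)}. Let $f:Q\to R^{ss}$ be an
equivariant quasi-finite morphism from a separated $G$-scheme. Suppose that
the closure of every orbit in $Q$ contains a point $q_0$ with $Gf(q_0)$ closed
in $R^{ss}$. Then $Q$ has a quasiprojective good quotient.
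\end{lemma}

\begin{proof}
By (D), $Q$ is open in $\Spec B_0$ for a finite $\OO(R)$-algebra $B_0$. Let
$B\subset\OO(Q)$ be the algebra generated by the $G$-translates of the image
of $B_0$. The action on $\OO(Q)$ is locally finite, so $B$ is generated over
$\OO(R)$ by finitely many integral elements, and is finite over $\OO(R)$. The
map $Q\to\Spec B$ is still an open immersion. Indeed, $Q$ is a union of
principal open sets $\{h\ne0\}$ of $\Spec B_0$, and for such $h$ we have
$(B_0)_h=\OO(Q)_h=B_h$.

Let $\overline Q\supset Q$ be the inverse image of $R^{ss}$ in $\Spec B$. It
is finite over $R^{ss}$. Taking invariants over the affine open subsets of
$R^{ss}/\!/G$ gives a good quotient $\pi:\overline Q\to\overline M$. The
scheme $\overline M$ is finite over $R^{ss}/\!/G$, hence quasiprojective.

Let $q\in Q$, and take $q_0$ in its orbit closure as in the hypothesis. The
inverse image of $Gf(q_0)$ in $\overline Q$ is closed. By finiteness all its
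orbits have the same dimension, so they are closed. Thus $Gq_0$ and
$\overline Q-Q$ are disjoint closed invariant sets, and so $\pi(q)=\pi(q_0)$
lies in the open set $M=\overline M-\pi(\overline Q-Q)$. Hence
$Q=\pi^{-1}(M)$, and $Q\to M$ is a good quotient.
\end{proof}

We can now prove the main theorem of [N2] (section 5.9 there).

\begin{theorem}\label{main}
Let $Y$ be a normal crossing divisor in a nonsingular complex projective
variety $X$. On each component $Z_a$ of each $X_i$, fix an ample line bundle
and a numerical polynomial $P_a$.

{\rm(1)} Semistable pre-$\D$-modules with Hilbert polynomials $P_a$ have a
coarse moduli scheme $\M$, which is quasiprojective over $\C$.

{\rm(2)} The points of $\M$ correspond bijectively to their S-equivalence
classes.

{\rm(3)} A pre-$\D$-module which is S-equivalent to a stable one is isomorphic
to it.

{\rm(4)} The isomorphism classes of stable objects are the points of an open
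subscheme $\M^s\subset\M$, which is a coarse moduli scheme for these objects.
\end{theorem}

\begin{proof}
Let $\EE^j$ be an S-filtration of $\EE$, with $\EE^0=0$ and $\EE^j=\EE$ for
large $j$. The Rees module $\sum_jE^j\tau^j\subset E[\tau]$ is a vector bundle
on $\wX\times\Spec\C[\tau]$. Its formation commutes with pullback, because the
$E^j$ are subbundles, and it is preserved by $\nabla$, $s$ and $t$. So it is a
family of pre-$\D$-modules, with fibre $\EE$ at $\tau\ne0$ and $\gr\EE$ at
$\tau=0$. Framing it near $\tau=0$ shows that the orbit of $\gr\EE$ lies in
the closure of the orbit of $\EE$.

(1) We can choose the filtration so that $\gr\EE$ is polystable, and then
$\Phi(\gr\EE)$ has a closed orbit in $R^{ss}$. As $f$ is injective, Lemma
\ref{quot} gives a quasiprojective good quotient $\pi:Q\to\M$. By Remark
\ref{corep}, it is a coarse moduli scheme.

(2) The map $\pi$ is surjective, and by the first paragraph it is constant on
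S-equivalence classes. Every class contains a polystable object. The orbit of
such an object is closed in $Q$, being the inverse image of a closed orbit
under the injective map $f$. So two polystable objects with the same image in
$\M$ are isomorphic, which proves (2).

(3) A stable object has only trivial S-filtrations. If $\gr\EE'$ is stable,
then it has only one nonzero graded piece, and so $\EE'\cong\gr\EE'$. Hence no
generating relation of S-equivalence leads out of a stable isomorphism class.

(4) The stable locus $Q^s=f^{-1}(R^s)$ is open. By (2) and (3), each of its
orbits is a whole fibre of $\pi$. So the open set $\M^s=\M-\pi(Q-Q^s)$ has
inverse image $Q^s$, and $Q^s\to\M^s$ is a good quotient whose fibres are
orbits. Remark \ref{corep} completes the proof.
\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

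[A-K] \'Alvarez-C\'onsul, L. and King, A.: A functorial construction of moduli
of sheaves. Invent. Math. 168 (2007) 613--666.

[EGA] Grothendieck, A. and Dieudonn\'e, J.: \'El\'ements de g\'eom\'etrie
alg\'ebrique III, IV. Publ. Math. I.H.E.S. 17 (1963), 28 (1966).

[G-M] Grauert, H. and M\"ulich, G.: Vektorb\"undel vom Rang 2 \"uber dem
$n$-dimensionalen komplex-projektiven Raum. Manuscripta Math. 16 (1975)
75--100.

[Gr] Grothendieck, A.: Techniques de construction et th\'eor\`emes d'existence
en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert. S\'em. Bourbaki
221 (1960--61).

[H-F-J] Halpern-Leistner, D., Fernandez Herrero, A. and Jones, T.: Moduli
spaces of sheaves via affine Grassmannians. arXiv:2107.02172.

[H-L] Huybrechts, D. and Lehn, M.: {\sl The geometry of moduli spaces of
sheaves}. Second edition, Cambridge University Press, 2010.

[K] King, A.: Moduli of representations of finite dimensional algebras. Quart.
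J. Math. Oxford 45 (1994) 515--530.

[L] Luna, D.: Slices \'etales. M\'em. Soc. Math. France 33 (1973) 81--105.

[Ne] Newstead, P.E.: {\sl Introduction to moduli problems and orbit spaces}.
Tata Institute, Bombay, 1978.

[N1] Nitsure, N.: Moduli of semistable logarithmic connections. J. Amer. Math.
Soc. 6 (1993) 597--609.

[N2] Nitsure, N.: Moduli of regular holonomic $\D$-modules with normal
crossing singularities. Duke Math. J. 99 (1999) 1--39. We follow the version
arXiv:alg-geom/9703012.

[N3] Nitsure, N.: Moduli of regular holonomic $\D_X$-modules with natural
parabolic stability. Adv. Stud. Pure Math. 45 (2006) 189--221.

[N-S] Nitsure, N. and Sabbah, C.: Moduli of pre-$\D$-modules, perverse sheaves
and the Riemann--Hilbert morphism I. Math. Ann. 306 (1996) 47--73.

[Se] Seshadri, C.S.: Space of unitary vector bundles on a compact Riemann
surface. Ann. of Math. 85 (1967) 303--336.

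[Sh] Shidlovskii, A.B.: {\sl Transcendental numbers}. De Gruyter, 1989.

[S] Simpson, C.: Moduli of representations of the fundamental group of a
smooth projective variety I. Publ. Math. I.H.E.S. 79 (1994) 47--129.

\endgroup

\end{document}
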